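\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{say}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sT}{\mathscr T}
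\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\frm}{\mathfrak m}
\newcommand{\DD}{\mathbf D}
\newcommand{\sHom}{\mathscr H\!om}
\newcommand{\sExt}{\mathscr E\!xt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MHM}{MHM}

\begin{document}

\title[Deformations extend across codimension $\geq 3$]
{Deformations of stable pairs extend across codimension $\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The basic comparison between the deformations of a variety and those of a large
open subset goes back to Schlessinger \cite{Sch71}; see also \cite{Art76}. We work
over $\bC$, and $A$ always denotes an Artinian local $\bC$-algebra with residue
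field $\bC$. If $Z\subset X$ is closed, then restricting flat deformations over $A$
from $X$ to $X\setminus Z$ is
\begin{itemize}
\item (Uniqueness) fully faithful if $\depth_ZX\geq 2$, and
\item (Existence) an equivalence if $\depth_ZX\geq 3$.
\end{itemize}

The objects of moduli theory are the \emph{stable} varieties: they are projective
and semi-log-canonical (slc), with ample canonical class. One considers their
\emph{KSB deformations}, the flat deformations $X_A$ for which all the reflexive
powers $\omega^{[m]}_{X_A/A}$, $m\in\bZ$, are flat over $A$ and compatible with base
change \cite{KSB88,Kol23}.

A stable variety is $S_2$, so uniqueness holds in codimension $\geq 2$. However, it
can have depth $2$ along a subvariety of large codimension, for instance if it
contains a family of cones over Abelian varieties. Thus Schlessinger's theorem
leaves the existence question open. We show that for stable varieties the depth
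assumption can be dropped.

\begin{thm}\label{thm:simple}
Let $X$ be a stable variety and $Z\subset X$ a closed subset of codimension
$\geq 3$. Then every KSB deformation of $U:=X\setminus Z$ over $A$ extends to a KSB
deformation of $X$, uniquely up to unique isomorphism.
\end{thm}

The closest earlier result is due to Koll\'ar and Kov\'acs
\cite[Thm.~1.2]{KK23}. They start with an extension of $U_A$ across $Z$ that is of
finite type and has depth $\geq 2$ along $Z$, and prove that it is flat and KSB. If
$Z$ is finite, then the push-forward of $\sO_{U_A}$ is such an extension, so this
case of Theorem~\ref{thm:simple} follows from their work.

If $\dim Z>0$, the difficulty is to find any extension of finite type. Locally
along $Z$ there may be none, see Example~\ref{ex:local}. So Theorem~\ref{thm:simple}
is a global statement, and its proof has to use the positivity of $K_X$.

The general form of the theorem allows a boundary $\Delta=\sum a_iD_i$, where the
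$a_i$ are arbitrary positive rational numbers and the $D_i$ are effective
$\bZ$-divisors. Call an open set \emph{big} if its complement has codimension
$\geq 2$. A \emph{deformation} $(X_A,\Delta_A)$ of an slc pair $(X,\Delta)$ consists
of a flat deformation $X_A$ and of a lift of each $D_i$ to a relative Cartier
divisor $D_{i,A}$ over a big open set. Lifts that agree over a smaller big open set
are identified. The sheaves $\omega^{[m]}_{X_A/A}(\sum n_iD_{i,A})$ are obtained by
pushing forward the corresponding line bundles from a big open set. The deformation
is \emph{$\bQ$-Cartier} if $\omega^{[r]}_{X_A/A}(r\Delta_A)$ is a line bundle for
some $r>0$ such that all the $ra_i$ are integers.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a quasi-projective slc pair and $Z\subset X$ a closed subset.
Set $U:=X\setminus Z$ and assume that
\begin{enumerate}
\item $Z$ has codimension $\geq 3$,
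\item $Z$ is proper, and
\item $K_X+\Delta$ is ample.
\end{enumerate}
Then, for every $A$, restriction is an equivalence from the $\bQ$-Cartier
deformations of $(X,\Delta)$ to the $\bQ$-Cartier deformations of $(U,\Delta|_U)$.
\end{thm}

\begin{rems}\label{rems}\
\begin{enumerate}
\item If $(X,\Delta)$ is a stable pair, then only the codimension of $Z$ needs to be
checked. For example, $U$ can be any Zariski open set that contains a surface
which is a complete intersection of ample divisors. The theorem also applies when
$X$ is affine and $Z$ is finite.

\item To pass from $\bQ$-Cartier to KSB deformations we use the following part of
\cite[Thm.~1.2]{KK23}. Let $(X_A,\Delta_A)$ be a deformation of an slc pair, where
each $a_i$ is $1$ or of the form $1-1/k$. If all the sheaves
$\omega^{[m]}_{X_A/A}(\sum\lfloor ma_i\rfloor D_{i,A})$ are flat and compatible with
base change outside a subset of codimension $\geq 3$, then they are so everywhere.
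Thus Theorem~\ref{thm:simple} also holds for pairs with these coefficients.

\item The definition of families of stable pairs in \cite{Kol23} imposes further
conditions, such as K-flatness of the $D_{i,A}$. We neither assume nor prove
these.

\item Let $X$ be a stable variety that is smooth in codimension $2$, and let $U$ be
its smooth locus. Every flat deformation of $U$ is KSB. Hence $X$ and $U$ have the
same flat deformations. In particular $T^1_X=H^1(U,T_U)$, and the obstructions to
deforming $X$ lie in $H^2(U,T_U)$.
\end{enumerate}
\end{rems}

\begin{say}[Outline of the proof of Theorem~\ref{thm:main}]
Suppose that $\Delta=0$, $K_X$ is Cartier and $U$ is smooth, and consider a first
order deformation $\xi\in H^1(U,T_U)$. Let $j:U\hookrightarrow X$ be the inclusion.
A local function $f$ on $X$ lifts if and only if $\delta(f):=\xi(f)$ vanishes in
$R^1j_*\sO_U$. We need to show that the derivation $\delta$ is zero.

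Let $\sigma$ be a local generator of $\omega_X$. The obstruction to lifting
$f\sigma$ is the Lie derivative $d(\xi\lrcorner f\sigma)$, so it is topologically
trivial. Since $X$ is log canonical, $\sigma$ has logarithmic poles. This allows us
to embed $R^1j_*\sO_U\cdot\sigma$ into the lowest piece of the Hodge filtration of a
mixed Hodge module. If $Z$ is a point, these two facts force $\delta=0$. In general
they only give a first order differential equation for $\delta$, which does have
local solutions. Its symbol shows that $\delta$ is a global section of the kernel of
a Kodaira--Spencer map. We make the construction global by taking for $\sigma$ a
root of a general pluricanonical form. The zero set of this form is ample, and this
implies that the kernel has no global sections.

Several of the ideas are known. Lifting canonical forms by Hodge theory, and then
dividing by a generator on a cyclic cover to lift functions, is the method of
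\cite{KK23}, which builds on \cite{DJ74,KK10,KK20}. Roots of pluricanonical forms
were used to kill obstructions by Levine \cite{Lev83}. The relation between the
lowest Hodge piece of local cohomology and injectivity theorems is developed in
\cite{MP22}. The vanishing argument follows Esnault and Viehweg \cite{EV86} and
Saito \cite{Sai90}.
\end{say}

The punctured plane shows that codimension $2$ is not enough. The other two
assumptions of Theorem~\ref{thm:main} are also needed.

\begin{example}\label{ex:local}
Let $(T,0)$ be the normal affine cone over a polarized Abelian surface $S$. It is
log canonical, $K_T\sim 0$, and $H^1(T\setminus 0,\sO)=H^1(S,\sO_S)$ is killed by
the maximal ideal. Pick a nonzero class $\eta$ in this group. Let $B$ be a smooth
curve with a nonzero vector field $v$, and set $X:=T\times B$ and $Z:=\{0\}\times B$.

The class $\eta\otimes v\in H^1(U,T_U)$ defines a first order deformation of the
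smooth variety $U$. Here $\delta(f)=\eta\otimes v(f|_Z)$, so the only functions that
lift are those that are locally constant on $Z$. These do not separate the points of
$Z$. Hence the deformation does not extend to any scheme structure on the
topological space $X$, flat or not.

For $B=\bA^1$ the class $K_X$ is ample, but $Z$ is not proper. If $B$ is an elliptic
curve, then $Z$ is proper, but $K_X$ is only nef.
\end{example}

The assumption on the singularities matters even when $Z$ is a point.

\begin{example}\label{ex:cones}
Let $W$ be a smooth projective 3-fold with $H^1(W,\sO_W)\neq 0$, and $M$ a very ample
line bundle with $H^1(W,M)=0$. Let $S=(s=0)\in|M|$ be smooth. Set
$X:=\Spec\bigoplus_{k\geq 0}H^0(S,M^k|_S)$ and let $Z$ be the vertex. In the
punctured cone over $W$, the subscheme $(s^2=0)$ is a deformation $U_A$ of $U$ over
$A=\bC[s]/(s^2)$. On functions of degree $1$, the map $\delta$ is the composite
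\[
H^0(S,M|_S)\twoheadrightarrow H^1(W,\sO_W)\simeq H^1(S,\sO_S).
\]
It is nonzero, so $U_A$ has no flat extension to $X$. If $W$ is Abelian, then $K_X$
is Cartier, but $X$ is not log canonical.

Now take $W=E\times\bP^2$ with $E$ an elliptic curve, and $M=M_E\boxtimes\sO(1)$.
Then $H^i(S,M^k|_S)=0$ for $i,k>0$, so $X$ is Du~Bois by \cite[Thm.~4.4]{Ma15}. The
scheme $\Spec H^0(U_A,\sO_{U_A})$ is of finite type since $\ker\delta$ has finite
codimension. It has depth $\geq 2$ at the vertex, but it is not flat over $A$. This
supplies the example whose existence is left open after \cite[Thm.~1.6]{KK23}.
\end{example}

The same depth condition arises in the classical problem of deciding whether the
deformations of an ample divisor are again ample divisors. For divisors of high
degree this is standard if $X$ and its index $1$ covers have depth $\geq 3$ at all
closed points. We prove it for every stable variety. Write $\Def_{\rm KSB}$ for the
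functor of KSB deformations.

\begin{thm}\label{thm:lefschetz}
Let $X$ be a stable variety of dimension $\geq 3$, and choose $r>0$ such that
$L:=\omega_X^{[r]}$ is a very ample line bundle. Let $Y\in|L^m|$ be general, with
$m\gg 0$. Then
\begin{enumerate}
\item for every KSB deformation $Y_A$ of $Y$, the inclusion $Y\subset X$ extends to
an embedding of $Y_A$, as a relative Cartier divisor, into a KSB deformation $X_A$
of $X$,
\item the pair $Y_A\subset X_A$ is unique up to unique isomorphism, and
\item the resulting map $\Def_{\rm KSB}(Y)\to\Def_{\rm KSB}(X)$ is smooth.
\end{enumerate}
\end{thm}

The proof uses Theorem~\ref{thm:simple} only for finite $Z$. Since $Y$ is again
stable, we can iterate.

\begin{cor}
Every stable variety $X$ of dimension $\geq 3$ contains a stable surface $S$,
obtained by repeatedly taking pluricanonical divisors, with the following
properties. Every KSB deformation of $S$ is contained in a KSB deformation of $X$,
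and this defines a smooth map $\Def_{\rm KSB}(S)\to\Def_{\rm KSB}(X)$. \qed
\end{cor}

\begin{notation}
We write $h^i$ for the cohomology sheaves of a complex and $\bH^i$ for
hypercohomology. The subsheaf of sections supported on $Z$ is denoted by $\Gamma_Z$,
and its derived functors by $\sH^i_Z$.
\end{notation}

\section{Local cohomology of demi-normal schemes}

\begin{notation}\label{not:N}
Let $X$ be a quasi-projective scheme of pure dimension $n$ that is
\emph{demi-normal}, that is, $S_2$ with at worst nodes in codimension $1$. Let
$X^{\rm nc}\subset X$ be the big open set where $X$ is smooth or \'etale locally of
the form $(xy=0)\subset\bA^{n+1}$. Let $Z\subset X$ be closed with
$\dim Z\leq n-3$, let $j:U\hookrightarrow X$ be its complement, and set
\[
\sN:=R^1j_*\sO_U=\sH^2_Z(\sO_X).
\]
\end{notation}

\begin{lem}\label{lem:depth}
There is a projective morphism $g:Y\to X$ that is an isomorphism over $X^{\rm nc}$
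and satisfies $\sH^2_Z(Rg_*\sO_Y)=0$. Furthermore, $\sN$ is coherent.
\end{lem}

\begin{proof}
First let $T$ be smooth of pure dimension $d$, and let $h:T\to X$ be a projective
morphism that maps every component generically finitely onto its image. By
Grauert--Riemenschneider vanishing and duality,
\[
Rh_*\sO_T\simeq R\sHom_X(h_*\omega_T[d],\omega_X^\bullet).
\]
The complex $R\Gamma_Z\omega_X^\bullet$ has no cohomology in degrees $<-\dim Z$.
Therefore
\begin{equation}\label{eq:GR}
\sH^i_Z(Rh_*\sO_T)=0\quad\text{for } i<d-\dim Z.
\end{equation}

Let $g:Y\to X$ be a semi-resolution as in \cite[10.54]{Kol13}. Thus $g$ is
projective, birational and an isomorphism over $X^{\rm nc}$, the only singularities
of $Y$ are double normal crossing and pinch points, and $G:=\Sing Y$ maps
birationally onto the closure of $\Sing X^{\rm nc}$. The normalization
$\nu:\bar Y\to Y$ is smooth, and so is the double cover $\bar G:=\nu^{-1}(G)$ of $G$.
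In the exact sequence
\[
0\to\sO_Y\to\nu_*\sO_{\bar Y}\to\sQ\to 0
\]
the sheaf $\sQ\simeq\nu_*\sO_{\bar G}/\sO_G$ is a direct summand of
$\nu_*\sO_{\bar G}$. Applying \eqref{eq:GR} to $\bar Y$ and to $\bar G$ gives
\[
\sH^2_Z(Rg_*\nu_*\sO_{\bar Y})=0\quad\text{and}\quad \sH^1_Z(Rg_*\sQ)=0.
\]
Hence $\sH^2_Z(Rg_*\sO_Y)=0$.

Since $X$ is $S_2$, we have $g_*\sO_Y=\sO_X$. The exact sequence
\[
\Gamma_Z(R^1g_*\sO_Y)\to\sH^2_Z(\sO_X)\to\sH^2_Z(Rg_*\sO_Y)=0
\]
now shows that $\sN$ is coherent.
\end{proof}

\section{Logarithmic forms and Hodge modules}

\begin{say}[Mixed Hodge modules]\label{say:MHM}
We use the following facts from \cite{Sai88,Sai90}. All varieties are
quasi-projective, and all $\sD$-modules are algebraic right $\sD$-modules.
\begin{enumerate}
\item[(H1)] A mixed Hodge module on a smooth variety $P$ has an underlying
$\sD_P$-module $\sM$ with an increasing filtration $F$ by coherent sheaves, and
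$\DR\sM$ is a perverse sheaf. Morphisms are strict for $F$. Direct images on
$D^b\MHM$ are compatible with those of $\sD$-modules and of constructible
complexes.

\item[(H2)] For every variety $V$ there are functors
$\gr^F_p\DR:D^b\MHM(V)\to D^b_{\rm coh}(V)$ that commute with direct images by
projective morphisms. On a smooth variety $P$,
\[
\gr^F_p\DR\sM=\bigl[\cdots\to\gr^F_{p-2}\sM\otimes\wedge^2T_P\to
\gr^F_{p-1}\sM\otimes T_P\to\gr^F_p\sM\bigr],
\]
with the last term in degree $0$. If $P$ is also projective, then
$\bH^i(P,\gr^F_p\DR\sM)=\gr^F_p\bH^i(P,\DR\sM)$.

\item[(H3)] For $V$ of pure dimension $d$, let $\DD_V$ be the dual of $\bQ^H_V[d]$.
If $V$ is the complement of a simple normal crossing divisor $E$ in a smooth variety
$T$, then the direct image of $\DD_V$ on $T$ is $\omega_T(*E)$, with $F_{-1}=0$ and
$F_0=\omega_T(E)$. Consequently, if $V\subset P$ is closed of codimension $c$ and has
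only double normal crossing singularities, then the direct image of $\DD_V$ on $P$ is
$\sH^c_V(\omega_P)$, with $F_{-1}=0$ and $F_0=\sExt^c_P(\sO_V,\omega_P)=\omega_V$.
\end{enumerate}
\end{say}

\begin{say}[The root of a pluricanonical form]\label{say:root}
Let $(X,\Delta)$ and $Z$ be as in Theorem~\ref{thm:main}. We may assume that $X$ is
connected, hence of pure dimension $n$. Fix $r\geq 2$ such that the $ra_i$ are
integers and $L:=\omega_X^{[r]}(r\Delta)$ is a very ample line bundle. Choose a
locally closed embedding $X\subset\bP:=\bP^N$ with $\sO(1)|_X=L$. Let $\bar X$ be the
closure of $X$, and set $c:=N-n$ and
\[
X^1:=X^{\rm nc}\setminus(Z\cup\Supp\Delta).
\]
Fix a Whitney stratification of $\bar X$ such that $X^1$ is a union of strata. A
general hyperplane $H\subset\bP$ has the following properties.
\begin{enumerate}
\item[(a)] $H$ is transversal to all strata.
\item[(b)] $(X,\Delta+H|_X)$ is slc.
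\item[(c)] $H$ contains no associated point of the coherent sheaf $\sN$.
\end{enumerate}
Let $s\in H^0(X,L)$ be the equation of $H$ and set $X^\circ:=X^1\setminus H$. On
$X^\circ$ the section $s$ generates $\omega_X^{\otimes r}$. Its $r$th root defines an
\'etale $\mu_r$-cover $\pi:V\to X^\circ$ and a generator $\sigma$ of $\omega_V$ with
$\sigma^r=\pi^*s$. Let $\chi$ be the character by which $\mu_r$ acts on $\sigma$. A
superscript $\chi$ denotes the corresponding eigenspace.

We use two open subsets of $\bP$,
\[
\bP':=\bP\setminus(\bar X\setminus X)\quad\text{and}\quad
\bP^\circ:=\bP\setminus(\bar X\setminus X^\circ).
\]
Note that $Z$ is closed in $\bP$, contained in $\bP'$ and disjoint from $\bP^\circ$.
\end{say}

\begin{say}[The modules $\sM^0$ and $\sM^1$]\label{say:M}
Let $a:V\to\bP$ be the natural map. Represent $a_*\DD_V$ by a bounded complex of mixed
Hodge modules, let $(\sC,F)$ be the underlying filtered complex, and set
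$\sM^q:=h^q(\sC)$. The group $\mu_r$ acts on the Hodge modules $\sM^q$. By strictness,
$h^q(F_p\sC)=F_p\sM^q$.

Over $\bP^\circ$, the map $a$ is an \'etale cover followed by a closed embedding. So
$\sC|_{\bP^\circ}\simeq\sM^0|_{\bP^\circ}$, and \'etale locally this is the sum of $r$
copies of $\sH^c_X(\omega_\bP)$, one for each sheet of $\pi$. If
$k:\bP^\circ\hookrightarrow\bP$ is the inclusion, then
$\sC\simeq Rk_*(\sM^0|_{\bP^\circ})$. Thus
\begin{equation}\label{eq:push}
\sM^q=0\ \text{ for } q<0,\qquad \sM^0=k_*(\sM^0|_{\bP^\circ}),\qquad
R\Gamma_Z\sC=0.
\end{equation}

Let $V^{\rm sm}$ be the smooth locus of $V$. The singular locus is also smooth, and
there is a distinguished triangle
\[
a_*\DD_{\Sing V}[-1]\to a_*\DD_V\to a_*\DD_{V^{\rm sm}}\xrightarrow{+1}.
\]
Apply (H2) and (H3) to normal crossing compactifications of $\Sing V$ and $V^{\rm sm}$.
We get that $\gr^F_p\DR\sC$ is acyclic for $p<0$. By increasing induction on $p$, so is
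$\gr^F_p\sC$. Therefore
\begin{equation}\label{eq:lowest}
F_{-1}\sM^q=0\ \text{ for every } q,\quad\text{and}\quad
F_0\sC\simeq\gr^F_0\DR\sC.
\end{equation}
\end{say}

The next lemma is the only place in the proof of Theorem~\ref{thm:main} where the
bound on discrepancies is used.

\begin{lem}\label{lem:F0}
On $\bP'$, the map $t\mapsto (t/s)\sigma$ is an isomorphism $L\simeq(F_0\sM^0)^\chi$.
\end{lem}

\begin{proof}
Let $T\supset V^{\rm sm}$ be a smooth projective compactification with simple normal
crossing boundary $E$, such that $a$ extends to $b:T\to\bP$. Let $\sM'$ be the $0$th
cohomology module of $a_*\DD_{V^{\rm sm}}$. By (H2) and (H3), $F_0\sM'=b_*\omega_T(E)$.

No nonzero section of $\sH^c_X(\omega_\bP)$ has support of dimension $<n$. So
$\sM^0\to\sM'$ is injective by \eqref{eq:push}, and strictness gives
$F_0\sM^0=\sM^0\cap F_0\sM'$. We also have $F_0\sM^0\subset a_*\omega_V\subset\sM^0$,
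by (H3) and \eqref{eq:push}. Hence $F_0\sM^0$ consists of those sections of
$a_*\omega_V$ that have at most logarithmic poles on $T$.

A local section of $(a_*\omega_V)^\chi$ has the form $(t/s)\sigma$, where $t$ is a
section of $L$ over the part of $X^\circ$ lying in the given open set. The property of
having at most logarithmic poles along all divisorial valuations is unchanged by
taking powers and by finite extensions of the function field. So we need to know when
the $r$-canonical form $t^rs^{1-r}$ has this property on the normalization of $X$.

Set $\Delta^+:=\Delta+(1-\frac1r)H|_X$. If $t$ generates $L$, then the polar divisor of
$t^rs^{1-r}$ on the normalization is $r$ times the sum of the conductor and
$\Delta^+$. By \ref{say:root}(b) this sum is a log canonical boundary. Thus the
condition holds for every regular section $t$ of $L$.

Conversely, assume that it holds for $t$. If $D$ is a component of $\Delta^+$ with
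coefficient $e\in(0,1]$, then $\operatorname{ord}_Dt-e\geq-1$, and so
$\operatorname{ord}_Dt\geq 0$. Thus $t$ is regular at all codimension $1$ points of
$X$. It is regular everywhere since $X$ is $S_2$.
\end{proof}

\begin{prop}\label{prop:inj}
There is a natural isomorphism of $\sD_\bP$-modules
$\sH^2_Z(\sM^0)\simeq\Gamma_Z\sM^1$. The map
\[
\kappa:\sN\otimes L=\sH^2_Z(L)\to\sH^2_Z(\sM^0)\simeq\Gamma_Z\sM^1
\]
induced by Lemma~\ref{lem:F0} is injective, and its image lies in $(F_0\sM^1)^\chi$.
\end{prop}

\begin{proof}
We may work on $\bP'$. The local cohomology spectral sequences of $F_0\sC\to\sC$ give
a commutative diagram with exact rows
\[
\begin{CD}
\sH^1_Z(F_0\sC) @>>> \Gamma_ZF_0\sM^1 @>{d_0}>> \sH^2_Z(F_0\sM^0) @>>> \sH^2_Z(F_0\sC)\\
@VVV @VVV @VVV @VVV\\
\sH^1_Z(\sC) @>>> \Gamma_Z\sM^1 @>{d}>> \sH^2_Z(\sM^0) @>>> \sH^2_Z(\sC).
\end{CD}
\]
By \eqref{eq:push}, $d$ is an isomorphism. It is $\sD_\bP$-linear and
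$\mu_r$-equivariant.

Let $g:Y\to X$ be as in Lemma~\ref{lem:depth}. It is an isomorphism over $X^\circ$, so
$a$ factors through $Y$. By \eqref{eq:lowest} and (H2), we have
$F_0\sC\simeq Rg_*\sG$ for some $\sG\in D^b_{\rm coh}(Y)$. This complex has no
cohomology in negative degrees, so we get morphisms
$L\to h^0(Rg_*\sG)\to Rg_*\sG$ in $D^b_{\rm coh}(X)$. By adjunction their composite
factors through $Rg_*g^*L=L\otimes Rg_*\sO_Y$. Lemma~\ref{lem:depth} now shows that
$\sH^2_Z(L)\to\sH^2_Z(F_0\sC)$ is zero.

Since $L$ is a direct summand of $F_0\sM^0$, the sheaf $\sH^2_Z(L)$ is a subsheaf of
$\sH^2_Z(F_0\sM^0)$. We have just seen that each of its local sections $\eta$ can be
written locally as $d_0(m)$ with $m\in\Gamma_ZF_0\sM^1$. The diagram shows that
$\kappa(\eta)=m$. Thus $\kappa(\eta)\in F_0\sM^1$, and $\kappa(\eta)=0$ implies
$\eta=0$. The image lies in the $\chi$-eigenspace by equivariance.
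\end{proof}

The ampleness of $K_X+\Delta$ enters through the following vanishing.

\begin{prop}\label{prop:van}
The kernel of the map $(F_0\sM^1)^\chi\otimes T_\bP\to\gr^F_1\sM^1$, given by the action
of vector fields, has no nonzero global sections.
\end{prop}

\begin{proof}
Since $F_{-1}\sM^1=0$, the space of global sections of the kernel is
$\bH^{-1}(\bP,\gr^F_1\DR\sM^1)^\chi$. By (H2) it is enough to show that
$\bH^{-1}(\bP,\DR\sM^1)^\chi=0$.

The complex $(\DR\sM^1)^\chi$ is the first perverse cohomology sheaf of
$K:=(\DR\sC)^\chi$. Up to a shift, $K$ is the direct image from $X^\circ$ of the
topological dualizing complex tensored with a rank $1$ local system. The monodromy of
this local system around $H$ is a primitive $r$th root of unity, so it is not $1$.

Let $x\in\bar X\cap H$. By \ref{say:root}(a) and Thom's isotopy lemma, a neighborhood
of $x$ in $\bar X$ is, as a stratified space, the product of a neighborhood in
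$\bar X\cap H$ with a disc. A nontrivial rank $1$ local system on the punctured disc
has no cohomology. So $K_x=0$ by the K\"unneth formula.

Thus $K=u_!u^*K$, where $u:\bA^N=\bP\setminus H\hookrightarrow\bP$. The functor $u_!$ is
exact for the perverse $t$-structure, and a perverse sheaf on an affine variety has no
compactly supported cohomology in negative degrees \cite[Sec.~4.1]{BBD82}. Hence
\[
\bH^{-1}\bigl(\bP,(\DR\sM^1)^\chi\bigr)=
\bH^{-1}_c\bigl(\bA^N,u^*(\DR\sM^1)^\chi\bigr)=0. \qedhere
\]
\end{proof}

\section{Deformations over Artinian rings}

\begin{say}[The obstruction to extending]\label{say:obs}
Let $(U_A,\Delta_A)$ be a $\bQ$-Cartier deformation of $(U,\Delta|_U)$. Choose the
integer $r$ in \ref{say:root} so divisible that
$L_{U_A}:=\omega^{[r]}_{U_A/A}(r\Delta_A)$ is a line bundle. It lifts $L|_U$, and over
$X^\circ$ it equals $\omega_{U_A/A}^{\otimes r}$.

Let $0\neq\epsilon\in\frm_A$ be killed by $\frm_A$ and set $A':=A/(\epsilon)$. Assume
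that $\sO_{X_{A'}}:=j_*\sO_{U_{A'}}$ defines a flat deformation of $X$, and that
$L_{A'}:=j_*L_{U_{A'}}$ is a line bundle on it. Pushing forward
\[
0\to\sO_U\xrightarrow{\ \epsilon\ }\sO_{U_A}\to\sO_{U_{A'}}\to 0
\]
and its tensor product with $L_{U_A}$, we get exact sequences
\begin{equation}\label{eq:seq}
\begin{aligned}
&0\to\sO_X\to j_*\sO_{U_A}\to\sO_{X_{A'}}\xrightarrow{\ \delta\ }\sN,\\
&0\to L\to j_*L_{U_A}\to L_{A'}\xrightarrow{\ \delta_L\ }\sN\otimes L.
\end{aligned}
\end{equation}
The maps $\delta$ and $\delta_L$ are $A$-linear and their targets are killed by
$\frm_A$. So they factor through $\sO_X$ and $L$, and we use the same letters for the
induced maps. In \v{C}ech terms they send a section to the differences of its local
lifts. This shows that $\delta$ is a derivation and that
\begin{equation}\label{eq:leibniz}
\delta_L(ft)=\delta(f)\otimes t+f\delta_L(t).
\end{equation}
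\end{say}

\begin{prop}\label{prop:equation}
Let $P\subset\bP'$ be an affine open subset of a standard chart of $\bP$. Let
$x_1,\dots,x_N$ be the coordinates and $\partial_1,\dots,\partial_N$ the dual vector
fields. Then
\begin{equation}\label{eq:ode}
\sum_{i=1}^N\kappa\bigl(\delta(x_i)\otimes s\bigr)\cdot\partial_i
+\frac1r\,\kappa\bigl(\delta_L(s)\bigr)=0\quad\text{in } H^0(P,\sM^1).
\end{equation}
\end{prop}

\begin{proof}
Since $X\cap P$ is affine, we can lift the $x_i|_X$ and $s$ to sections $x_i'$ and $s'$
on the corresponding open set of $X_{A'}$. Cover $P\setminus Z$ by finitely many affine
open sets $P_\alpha$. Over $P_\alpha$, lift $x'_i$ and $s'$ further to sections
$x_{i\alpha}$ of $\sO_{U_A}$ and $s_\alpha$ of $L_{U_A}$. On
$P_{\alpha\beta}:=P_\alpha\cap P_\beta$ write
\[
x_{i\beta}-x_{i\alpha}=\epsilon u_{i\alpha\beta}\quad\text{and}\quad
s_\beta-s_\alpha=\epsilon t_{\alpha\beta}.
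\]
The cocycles $(u_{i\alpha\beta})$ and $(t_{\alpha\beta})$ represent $\delta(x_i)$ and
$\delta_L(s)$.

The \'etale cover $\pi$ lifts uniquely to a cover $V_A$ of $U_A|_{X^\circ}$. Over
$P_\alpha$ there is a unique generator $\sigma_\alpha$ of $\omega_{V_A/A}$ that lifts
$\sigma$ and satisfies $\sigma_\alpha^r=\pi^*s_\alpha$. By uniqueness,
\begin{equation}\label{eq:roots}
\sigma_\beta-\sigma_\alpha=\frac{\epsilon}{r}\cdot\frac{t_{\alpha\beta}}{s}\,\sigma.
\end{equation}

The functions $x_{i\alpha}$ define a closed embedding $\iota_\alpha$ of
$U_A|_{X\cap P_\alpha}$ into $P_\alpha\times\Spec A$. Over $X^\circ$ it is a regular
embedding, and gives the natural map
\[
\omega_{U_A/A}\simeq\sExt^c(\sO_{U_A},\omega_\bP\otimes A)\to
\sH^c_X(\omega_\bP)\otimes A.
\]
The target does not depend on $\iota_\alpha$, because local cohomology depends only on
the support. Applying this map \'etale locally to each sheet of $\pi$, we get an
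$A$-linear map
\[
\iota_{\alpha*}:\pi_*\omega_{V_A/A}\to\sM^0\otimes A\quad\text{over }
P_\alpha\cap\bP^\circ.
\]
Its formation commutes with passing to quotients of $A$. Using \eqref{eq:push}, we
regard $\gamma_\alpha:=\iota_{\alpha*}\sigma_\alpha$ as an element of
$H^0(P_\alpha,\sM^0)\otimes A$.

Next we compare $\gamma_\alpha$ and $\gamma_\beta$. Extend the $u_{i\alpha\beta}$ to
functions $\tilde u_i$ on $P_{\alpha\beta}$ and set $v:=\sum\tilde u_i\partial_i$. Then
$\iota_\beta=\phi\circ\iota_\alpha$, where $\phi$ is the automorphism of
$P_{\alpha\beta}\times\Spec A$ given by $\phi^*x_i=x_i+\epsilon\tilde u_i$. By
naturality, $\iota_{\beta*}=\phi_*\circ\iota_{\alpha*}$. On top forms, and hence on
their local cohomology, $\phi_*=1-\epsilon\operatorname{Lie}_v$. The right action of
$v$ is $-\operatorname{Lie}_v$. Together with \eqref{eq:roots} this gives
\begin{equation}\label{eq:cocycle}
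\gamma_\beta-\gamma_\alpha=\epsilon\Bigl(\sum_i(u_{i\alpha\beta}\,\sigma)\cdot\partial_i
+\frac1r\cdot\frac{t_{\alpha\beta}}{s}\,\sigma\Bigr).
\end{equation}

In particular, modulo $\epsilon$ the $\gamma_\alpha$ glue to an element of
$H^0(P\setminus Z,\sM^0)\otimes A'$. The tensor product is over $\bC$, so this element
lifts to some $\gamma\in H^0(P\setminus Z,\sM^0)\otimes A$. Write
$\gamma_\alpha-\gamma=\epsilon w_\alpha$ with $w_\alpha\in H^0(P_\alpha,\sM^0)$. The
cocycle in parentheses in \eqref{eq:cocycle} is then $w_\beta-w_\alpha$. So its class
vanishes in
\[
H^1(P\setminus Z,\sM^0)=H^0\bigl(P,\sH^2_Z(\sM^0)\bigr)\simeq H^0(P,\Gamma_Z\sM^1).
\]
These identifications are $\sD$-linear, hence this class is the left hand side of
\eqref{eq:ode}.
\end{proof}

\begin{cor}\label{cor:zero}
The maps $\delta$ and $\delta_L$ are zero.
\end{cor}

\begin{proof}
The derivation $f\mapsto\kappa(\delta(f|_X)\otimes s)$ defines a section $\theta$ of
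$(F_0\sM^1)^\chi\otimes T_\bP$ over $\bP'$. In coordinates,
\[
\theta=\sum_i\kappa\bigl(\delta(x_i)\otimes s\bigr)\otimes\partial_i.
\]
It is supported on $Z$. Since $Z$ is proper, $\theta$ extends by zero to all of $\bP$.
The last term of \eqref{eq:ode} lies in $F_0\sM^1$ by Proposition~\ref{prop:inj}, so
$\theta$ maps to zero in $\gr^F_1\sM^1$. Thus $\theta=0$ by Proposition~\ref{prop:van}.

The map $\kappa$ is injective, and $s$ is a non-zerodivisor on $\sN$ by
\ref{say:root}(c). Therefore $\delta=0$. Now \eqref{eq:ode} gives $\delta_L(s)=0$, and
\eqref{eq:leibniz} shows that $\delta_L$ is $\sO_X$-linear. So $\delta_L$ is
multiplication by a section of $\sN$ that is killed by $s$. This section is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X_A$ is a flat deformation of $X$, then $\sO_{X_A}$ is an iterated extension of
copies of $\sO_X$. As $X$ is $S_2$, we have $\sO_{X_A}=j_*\sO_{U_A}$. The divisors
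$D_{i,A}$ are data on a big open set, so giving them on $X_A$ is the same as giving
them on $U_A$. Thus restriction is fully faithful.

Now let $(U_A,\Delta_A)$ and $L_{U_A}$ be as in \ref{say:obs}. We show by induction on
the length of $A$ that $\sO_{X_A}:=j_*\sO_{U_A}$ defines a flat deformation of $X$ and
that $j_*L_{U_A}$ is a line bundle on it. This is clear for $A=\bC$.

For the inductive step, Corollary~\ref{cor:zero} turns \eqref{eq:seq} into short exact
sequences. The first one shows that $X_A$ is a square zero extension of $X_{A'}$ by
$\sO_X$, so it is a scheme of finite type. Since $\sO_{X_A}\to\sO_X$ is onto, the ideal
of $X_{A'}$ is $\epsilon\sO_{X_A}$, and the map
$(\epsilon)\otimes_A\sO_{X_A}\simeq\sO_X\to\sO_{X_A}$ is injective. Thus $X_A$ is flat
over $A$ by the local criterion of flatness.

By the second sequence, a local generator of $L_{A'}$ lifts to a section of
$j_*L_{U_A}$. This section generates $L_{U_A}$ by Nakayama's lemma, hence it
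trivializes $j_*L_{U_A}$. This completes the induction. Finally,
$j_*L_{U_A}=\omega^{[r]}_{X_A/A}(r\Delta_A)$, so $(X_A,\Delta_A)$ is $\bQ$-Cartier.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Let $U_A$ be a KSB deformation. If $rK_X$ is Cartier, then $\omega^{[r]}_{U_A/A}$ is flat
over $A$ and restricts to a line bundle on $U$, so it is a line bundle. By
Theorem~\ref{thm:main}, $U_A$ extends uniquely to a flat deformation $X_A$. This is KSB
by the result of \cite{KK23} quoted in Remark~\ref{rems}(2).
\end{proof}

\section{Ample divisors}

\begin{say}[The canonical covering stack]\label{say:stack}
For an slc scheme $X$, let
\[
p:\cX:=\Bigl[\Spec_X\textstyle\bigoplus_{i\in\bZ}\omega_X^{[i]}\big/\mathbb G_m\Bigr]\to X.
\]
This is a Deligne--Mumford stack whose local charts are the index $1$ covers of $X$.
By \cite[Sec.~5]{AH11}, taking coarse spaces identifies the flat deformations $\cX_A$
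that have invertible relative dualizing sheaf with the KSB deformations of $X$. The
invertibility is automatic, because the relative dualizing sheaf of a flat family with
slc fibers is flat and commutes with base change \cite{KK20}. Thus KSB deformations are
governed by the cotangent complex $\bL_\cX$.

Assume that $X$ has pure dimension $n\geq 3$. Let $Z\subset X$ be the set of closed
points at which the index $1$ cover has depth $2$. It is finite. Indeed, a cover
$\tilde X$ is $S_2$ of dimension $\geq 3$, so by local duality
$h^{-2}(\omega^\bullet_{\tilde X})$ vanishes at every non-closed point.
\end{say}

\begin{lem}\label{lem:ext}
In the above situation, assume that $X$ is projective and let $L$ be an ample line
bundle. Set $U:=X\setminus Z$. For $m\gg0$,
\begin{enumerate}
\item $\Ext^i(\bL_\cX,p^*L^{-m})=0$ for $i\leq 1$, and
\item every class in $\Ext^2(\bL_\cX,p^*L^{-m})$ restricts to zero on $p^{-1}(U)$.
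\end{enumerate}
\end{lem}

\begin{proof}
Set $\sT:=p_*R\sHom(\bL_\cX,\sO_\cX)\in D^+_{\rm coh}(X)$. The groups in question are
$\bH^i(X,\sT\otimes L^{-m})$. As $\bL_\cX$ lives in degrees $\leq 0$, the local
cohomology $\bH^i_x(\sT)$ at a closed point $x$ vanishes for $i$ less than the depth of
the index $1$ cover at $x$. By local duality, $\sE:=R\sHom(\sT,\omega_X^\bullet)$ has no
cohomology in degrees $>-2$, and $h^{-2}(\sE)$ is supported on $Z$.

Apply Serre vanishing to $h^{-q}(\sE)$ for $2\leq q\leq n+2$. For $m\gg 0$ we obtain
\[
\bH^{-i}(X,\sE\otimes L^m)=H^0\bigl(X,h^{-i}(\sE)\otimes L^m\bigr)\quad\text{for }
i\leq 2.
\]
By Serre duality this gives (1). It also shows that
$\bH^2_Z(X,\sT\otimes L^{-m})\to\bH^2(X,\sT\otimes L^{-m})$ is an isomorphism, which
gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
Take $m$ so large that Lemma~\ref{lem:ext} holds and $H^1(X,L^m)=0$. A general
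$Y\in|L^m|$ is slc and disjoint from $Z$, and the sheaves $\omega_X^{[i]}|_Y$ are $S_2$.
Hence $\omega_Y^{[i]}\simeq\omega_X^{[i]}(iY)|_Y$. So $Y$ is stable, and its canonical
covering stack is $\cY:=p^{-1}(Y)$. In particular, a relative Cartier divisor that
lifts $Y$ in a KSB deformation of $X$ is a KSB deformation of $Y$.

We prove (1) and (2) by induction on the length of $A$. Let $A'=A/(\epsilon)$ be as in
\ref{say:obs}, let $\cY_A$ be a flat deformation, and assume that
$\cY_{A'}\subset\cX_{A'}$ has been constructed. The ideal of $\cY$ is $p^*L^{-m}$. By
\cite[III.2.3]{Ill71}, the obstruction to finding an extension $\cY_A\subset\cX_A$ lies
in $\Ext^2(\bL_\cX,p^*L^{-m})$. If it vanishes, then the extensions form a torsor under
$\Ext^1$, and their automorphisms are given by $\Ext^0$. So (2) follows from
Lemma~\ref{lem:ext}(1).

The obstruction is compatible with restriction to open sets. By Lemma~\ref{lem:ext}(2)
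it vanishes over $U$. Passing to coarse spaces, we get a KSB deformation $U_A$ that
extends $U_{A'}$ and contains $Y_A$. By Theorem~\ref{thm:simple}, $U_A$ extends to a KSB
deformation $X_A$, and by uniqueness $X_A$ restricts to $X_{A'}$. The subscheme
$Y_A\subset X_A$ is flat over $A$ and lifts a Cartier divisor, so it is a relative
Cartier divisor. This proves (1).

For (3), let $Y_{A'}\subset X_{A'}$ and a KSB extension $X_A$ of $X_{A'}$ be given. We
need to lift $Y_{A'}$ to $X_A$. Write
\[
\sO(Y_{A'})\simeq\omega^{[rm]}_{X_{A'}/A'}\otimes M',\quad\text{where }
M'|_X\simeq\sO_X.
\]
By the exponential map, $M'$ comes from a class in
$H^1(X,\sO_{X_A}\otimes_A\frm_{A'})$. Since $X$ is Du~Bois (\cite{KK10},
\cite[6.32]{Kol13}), the modules $H^i(X_A,\sO_{X_A})$ are free and commute with base
change \cite{DJ74}. Hence this class lifts to $H^1(X,\sO_{X_A}\otimes_A\frm_A)$, and
$\sO(Y_{A'})$ lifts to a line bundle on $X_A$. The section that defines $Y_{A'}$ lifts
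as well, because $H^1(X,L^m)=0$.
\end{proof}

\end{document}
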